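\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1in]{geometry}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\inner}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\un}{\boldsymbol{\nu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Ltwo}{\mathbf{L}^2(B)}
\newcommand{\Hc}{\mathbf{H}(\mathbf{curl},B)}
\newcommand{\Hz}{\mathbf{H}_0(\mathbf{curl},B)}
\newcommand{\Htr}{\mathbf{H}^{-1/2}(\mathrm{Div},\partial B)}
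\DeclareMathOperator{\curl}{\mathbf{curl}}
\DeclareMathOperator{\dive}{div}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Modified electromagnetic transmission eigenvalues\\
by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cogar and Monk introduced a class of modified transmission eigenvalues for
Maxwell's equations as a tool for nondestructive testing. Their theory rests on
the Fredholm property of an interior transmission problem for two vector fields
and a scalar potential. We give a short proof of this property. The potential is
eliminated, and one linear substitution makes the remaining problem diagonal up
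to a compact operator. The argument needs no coercivity estimate for the coupled
system, no regularity theory, and no restriction on the wave number. We then
deduce that the eigenvalues are discrete and that there are infinitely many of
them when the permittivity is real.
\end{abstract}

\noindent\textbf{Key words.} inverse scattering, modified transmission
eigenvalues, Maxwell's equations, Fredholm operators, Helmholtz decomposition

\smallskip
\noindent\textbf{AMS subject classifications.} 35J25, 35P05, 35P25, 35Q61

\section{Introduction} \label{sec_intro}

Eigenvalues that can be read off from scattering data are useful in
nondestructive testing, because their displacement signals a change in the
material. The classical transmission eigenvalues \cite{CCH} are values of the
wave number, and so they call for measurements over a band of frequencies. One
can instead fix the frequency and subtract from the data the far field pattern of
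an artificial scatterer, a parameter of which becomes the eigenvalue. An
artificial impedance obstacle leads to Stekloff eigenvalues \cite{CCMM,CLM}, and
an artificial penetrable medium leads to modified transmission eigenvalues
\cite{CoCMM}.

For Maxwell's equations, Cogar and Monk \cite{CM} proposed an artificial medium
in which the field is constrained to be solenoidal, with a scalar potential $p$
as Lagrange multiplier. Let $k$ be the wave number, $\epsilon$ the permittivity
of the physical medium, $B$ a domain containing the scatterer, and $\gamma$ a
tuning constant. A number $\eta\in\mathbb{C}$ is a \emph{modified
electromagnetic transmission eigenvalue} if the system
\begin{subequations} \label{mit}
\begin{align}
\curl\curl\bw - k^2\epsilon\bw &= \bff \quad\text{in } B, \label{mit1}\\
\curl\gamma^{-1}\curl\bv - k^2\eta\bv + k^2\nabla p &= \bg \quad\text{in } B,
\label{mit2}\\
\dive\bv &= 0 \quad\text{in } B, \label{mit3}\\
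\un\cdot\bv &= 0 \quad\text{on } \partial B, \label{mit4}\\
\un\times(\bw-\bv) &= \bxi \quad\text{on } \partial B, \label{mit5}\\
\un\times(\curl\bw-\gamma^{-1}\curl\bv) &= \bh \quad\text{on } \partial B
\label{mit6}
\end{align}
\end{subequations}
has a nonzero solution $(\bw,\bv,p)$ when the data $\bff,\bg,\bxi,\bh$ vanish.
The central result of \cite{CM}, Theorem 3.5, is that \eqref{mit} is of Fredholm
type when $\gamma\neq1$. It yields the discreteness of the eigenvalues (Theorem
4.1 there) and the existence of infinitely many for real $\epsilon$ (Theorem 4.4
there), and it underlies their detection from far field data.

There are two obstacles: the principal part of \eqref{mit} is indefinite, and
$\mathbf{H}(\mathbf{curl})$ does not embed compactly in $\mathbf{L}^2$. In
\cite{CM} the data are first adjusted by solving two auxiliary boundary value
problems, one of which requires that $k^2$ not be an interior Maxwell eigenvalue.
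The problem is then restricted to an $\epsilon$-dependent space of triples
coupled through their normal traces, and a compact embedding for that space is
derived from the regularity theorem of Costabel \cite{Costabel}. Finally the
indefiniteness is treated by $\mathcal{T}$-coercivity, in the manner of
\cite{BCH,Chesnel}, with one operator $\mathcal{T}$ for $\gamma<1$ and another
for $\gamma>1$. A recent finite element study \cite{FEM} of the modified problem,
as described in its abstract, likewise goes through $\mathcal{T}$-coercive
auxiliary problems, and \cite{Han} uses $\mathcal{T}$-coercivity for the
classical anisotropic problem. The method of complementing conditions \cite{CN}
is an alternative, but it asks for smoothness of the boundary and of the
coefficients near it.

Our starting point is that \eqref{mit5} is an electric boundary condition for
$\bw-\bv$, while \eqref{mit6} is a magnetic boundary condition for
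$\bw-\gamma^{-1}\bv$. These two combinations are independent exactly when
$\gamma\neq1$, and they separate the principal part because of the identity
\begin{equation} \label{identity}
(\ba+\bb,\ba'+\bb') - \gamma^{-1}(\ba+\gamma\bb,\ba'+\gamma\bb')
= (1-\gamma^{-1})(\ba,\ba') + (1-\gamma)(\bb,\bb'),
\end{equation}
which holds in any inner product space for real $\gamma\neq0$. A diagonal
operator is invertible as soon as its entries are, whatever their signs. The
constraints \eqref{mit3}--\eqref{mit4} do not interfere, since they can be
enforced by a projection that leaves the curl unchanged. Taking $\bw-\bv$ as an
unknown is a familiar device for transmission eigenvalues (see \cite{CK}), and
splitting off gradients is the usual treatment of the Maxwell cavity problem
\cite[Chapter 4]{Monk}. Our contribution is the substitution \eqref{subst}, which
replaces all the steps of \cite{CM} listed above.

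The paper is arranged as follows. Section \ref{sec_setting} fixes the hypotheses
and recalls two textbook facts about $\mathbf{H}(\mathbf{curl})$. Section
\ref{sec_mitp} proves the Fredholm property, and Section \ref{sec_props} derives
discreteness and existence of the eigenvalues. Section \ref{sec_conclusion}
contains closing remarks. No result of \cite{CM} is used in the proofs.

\section{The coefficients and function spaces} \label{sec_setting}

Throughout, $B\subset\mathbb{R}^3$ is a bounded Lipschitz domain with outward
unit normal $\un$, and
\begin{equation*}
k>0, \qquad \gamma\in\mathbb{R}\setminus\{0\}, \qquad
\epsilon\in L^\infty(B), \qquad \Re\epsilon\ge\epsilon_*>0 \text{ a.e. in } B.
\end{equation*}
This includes the setting of \cite{CM}, where in addition $\gamma>0$,
$\Im\epsilon\ge0$, and $\epsilon$ is piecewise $W^{1,\infty}$. We write
$(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $\Ltwo$,
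and we give $\Hc$ the inner product
$(\ba,\bb)_{\curl}:=(\curl\ba,\curl\bb)+(\ba,\bb)$. Both $H_0^1(B)$ and
$H_*^1(B):=H^1(B)/\mathbb{C}$ carry the norm $\norm{\nabla\,\cdot\,}$.

By Poincar\'e's inequality, $\nabla H^1(B)$ is a closed subspace of $\Hc$ and
$\nabla H_0^1(B)$ is a closed subspace of $\Hz$. Taking orthogonal complements
gives
\begin{equation} \label{helmholtz}
\Hc=\bV\oplus\nabla H^1(B), \qquad \Hz=\bU\oplus\nabla H_0^1(B).
\end{equation}
Since $(\ba,\nabla q)_{\curl}=(\ba,\nabla q)$, these complements are
\begin{align*}
\bV &= \{\bv\in\Hc \mid \dive\bv=0 \text{ in } B,\
\un\cdot\bv=0 \text{ on } \partial B\},\\
\bU &= \{\br\in\Hz \mid \dive\br=0 \text{ in } B\}.
\end{align*}
Let $P$ be the orthogonal projection of $\Hc$ onto $\bV$. It subtracts a
gradient, and therefore
\begin{equation} \label{curlP}
\curl P\ba=\curl\ba \qquad\forall\ba\in\Hc.
\end{equation}

Apart from elementary functional analysis we use only the next two theorems.
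Neither involves $\epsilon$, $\gamma$, or a coupling between fields.

\begin{theorem}[traces; {\cite{BCS}, \cite[Chapter 3]{Monk}}] \label{thm_trace}
The map $\ba\mapsto\un\times\ba$ from $\Hc$ to $\Htr$ is bounded and surjective,
with kernel $\Hz$. In particular it has a bounded linear right inverse $E$. There
is a bounded sesquilinear pairing $\inner{\bh}{\bb_T}$ between $\bh\in\Htr$ and
$\bb\in\Hc$ such that
\begin{equation} \label{green}
(\curl\ba,\bb)-(\ba,\curl\bb)=\inner{\un\times\ba}{\bb_T}
\qquad\forall\ba,\bb\in\Hc.
\end{equation}
The pairing vanishes for $\bb\in\Hz$, and it vanishes for all $\bb$ only if
$\bh=\bo$.
\end{theorem}

\begin{theorem}[compactness; \cite{Weber,Picard}] \label{thm_weber}
The embeddings of $\bV$ and $\bU$ into $\Ltwo$ are compact.
\end{theorem}

\section{The nonhomogeneous interior transmission problem} \label{sec_mitp}

We consider \eqref{mit} with data $\bff,\bg\in\Ltwo$ and $\bxi,\bh\in\Htr$. A
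solution is a triple $(\bw,\bv,p)\in\Hc\times\bV\times H_*^1(B)$, so that
\eqref{mit3}--\eqref{mit4} are built into the space. Equations
\eqref{mit1}--\eqref{mit2} are understood in the sense of distributions. They
place $\curl\bw$ and $\curl\bv$ in $\Hc$, which gives a meaning to \eqref{mit6}.
For fields in $\Hc$ we put
\begin{align*}
a_\eta((\bw,\bv),(\bw',\bv')) &:= (\curl\bw,\curl\bw')
-\gamma^{-1}(\curl\bv,\curl\bv') - k^2(\epsilon\bw,\bw')+k^2\eta(\bv,\bv'),\\
\ell(\bw',\bv') &:= (\bff,\bw')-(\bg,\bv')-\inner{\bh}{\bv'_T},
\end{align*}
and we introduce the Hilbert space
\begin{equation*}
\bX:=\{(\bw,\bv)\in\Hc\times\bV \mid \bw-\bv\in\Hz\}.
\end{equation*}
The first lemma removes the potential from the problem.

\begin{lemma} \label{lem_weak}
A triple $(\bw,\bv,p)\in\Hc\times\bV\times H_*^1(B)$ satisfies \eqref{mit1},
\eqref{mit2}, and \eqref{mit6} if and only if
\begin{align}
a_\eta((\bw,\bv),x') &= \ell(x') &&\forall x'\in\bX, \label{weak}\\
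k^2(\nabla p,\nabla q) &= -k^2(\epsilon\bw,\nabla q)-\ell(\nabla q,\nabla q)
&&\forall q\in H_*^1(B). \label{pressure}
\end{align}
\end{lemma}

\begin{proof}
Test \eqref{mit1} with $\bw'$ and \eqref{mit2} with $\bv'$, subtract, and use
\eqref{green} and \eqref{mit6}. This gives
\begin{equation} \label{full}
a_\eta((\bw,\bv),(\bw',\bv'))-k^2(\nabla p,\bv')=\ell(\bw',\bv')
\end{equation}
for all $\bw',\bv'\in\Hc$ with $\bw'-\bv'\in\Hz$. Conversely, the test pairs
$(\bpsi,\bo)$ and $(\bo,\bpsi)$ with $\bpsi\in C_0^\infty(B)^3$ in \eqref{full}
return \eqref{mit1} and \eqref{mit2}, and the pairs $(\bpsi,\bpsi)$ with
$\bpsi\in\Hc$ then return \eqref{mit6}. Every test pair is the sum of an element
of $\bX$ and a pair $(\nabla q,\nabla q)$, as we see by taking
$\nabla q=\bv'-P\bv'$. Because $\bV$ is orthogonal to gradients, \eqref{full}
reduces to \eqref{weak} on pairs of the first kind and to \eqref{pressure} on
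pairs of the second kind.
\end{proof}

The potential does not occur in \eqref{weak}. For given $\bw$, the Riesz
representation theorem shows that \eqref{pressure} has exactly one solution $p$,
and that
\begin{equation} \label{pest}
\norm{\nabla p}\le C\big(\norm{\bw}+\norm{\bff}+\norm{\bg}+\norm{\bh}_{\Htr}\big).
\end{equation}
We are thus led to the bounded operator $A_\eta$ on $\bX$ given by
$(A_\eta x,x')_{\bX}=a_\eta(x,x')$. The next lemma is the heart of the paper.

\begin{lemma} \label{lem_diag}
If $\gamma\neq1$, then $A_\eta$ is a Fredholm operator of index zero for every
$\eta\in\mathbb{C}$.
\end{lemma}

\begin{proof}
For $y=(\bs,\br,\varphi)$ in $\bY:=\bV\times\bU\times H_0^1(B)$, define
$Sy:=(\bw,\bv)\in\bX$ by
\begin{equation} \label{subst}
\bv=\bs+\gamma P\br, \qquad \bw=\bv+(1-\gamma)\br+\nabla\varphi.
\end{equation}
The map $S:\bY\to\bX$ is an isomorphism. Indeed, since $\gamma\neq1$, the
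decomposition \eqref{helmholtz} of $\bw-\bv\in\Hz$ determines $\br$ and
$\varphi$, and then $\bs=\bv-\gamma P\br$. By \eqref{curlP},
\begin{equation*}
\curl\bw=\curl\bs+\curl\br, \qquad \curl\bv=\curl\bs+\gamma\curl\br.
\end{equation*}
Hence \eqref{identity} applies to the two curl terms of $a_\eta$. With primes
marking the quantities that belong to $y'$, we obtain
$a_\eta(Sy,Sy')=d(y,y')+c(y,y')$, where
\begin{align*}
d(y,y') &:= (1-\gamma^{-1})(\bs,\bs')_{\curl}+(1-\gamma)(\br,\br')_{\curl}
-k^2(\epsilon\nabla\varphi,\nabla\varphi'),\\
c(y,y') &:= -(1-\gamma^{-1})(\bs,\bs')-(1-\gamma)(\br,\br')+k^2\eta(\bv,\bv')\\
&\qquad -k^2\big(\epsilon(\bw-\nabla\varphi),\bw'\big)
-k^2\big(\epsilon\nabla\varphi,\bw'-\nabla\varphi'\big).
\end{align*}
The operator on $\bY$ that represents $d$ is diagonal. Its first two entries are
nonzero multiples of the identity, and the third is invertible by the
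Lax--Milgram lemma because $\Re\epsilon\ge\epsilon_*$.

By Theorem \ref{thm_weber}, each of $\bs$, $\br$, $\bv$, and
$\bw-\nabla\varphi=\bv+(1-\gamma)\br$ is the image of $y$ under a compact map
$\bY\to\Ltwo$. Every term of $c$ is an $\mathbf{L}^2$ inner product with such a
field in at least one argument, so $c$ is represented by a compact operator. Thus
$S^*A_\eta S$ is invertible plus compact, and the lemma follows.
\end{proof}

We can now prove \cite[Theorem 3.5]{CM}, without the restriction on $k$ and
without the condition $\dive\bg=0$ imposed there.

\begin{theorem} \label{thm_fredholm}
Let $\gamma\neq1$ and $\eta\in\mathbb{C}$. Then \eqref{mit} is of Fredholm type:
the solutions for zero data form a space of finite dimension $n$, and \eqref{mit}
is solvable if and only if the data satisfy $n$ independent continuous linear
conditions. In particular, if $\eta$ is not an eigenvalue, then \eqref{mit} has a
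unique solution for all data, and
\begin{equation} \label{estimate}
\norm{\bw}_{\curl}+\norm{\bv}_{\curl}+\norm{\nabla p}
\le C\big(\norm{\bff}+\norm{\bg}+\norm{\bxi}_{\Htr}+\norm{\bh}_{\Htr}\big)
\end{equation}
with $C$ independent of the data.
\end{theorem}

\begin{proof}
Write $F=(\bff,\bg,\bxi,\bh)$, and let $RF\in\bX$ represent the functional
$x'\mapsto\ell(x')-a_\eta((E\bxi,\bo),x')$. The map $R$ is linear and bounded.
Condition \eqref{mit5} says that $x:=(\bw-E\bxi,\bv)$ belongs to $\bX$. So by
Lemma \ref{lem_weak} the solutions of \eqref{mit} correspond one-to-one to the
solutions of
\begin{equation*}
A_\eta x=RF,
\end{equation*}
with $p$ recovered from \eqref{pressure}. By Lemma \ref{lem_diag} the kernels of
$A_\eta$ and $A_\eta^*$ have the same finite dimension $n$, and the equation is
solvable exactly when $(RF,x')_{\bX}=0$ for all $x'\in\ker A_\eta^*$. These $n$
conditions are independent, since for $x'=(\bw',\bv')\neq0$ the data
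$F=(\bw',-\bv',\bo,\bo)$ give $(RF,x')_{\bX}=\norm{\bw'}^2+\norm{\bv'}^2>0$. If
$n=0$, then $A_\eta$ has a bounded inverse, and \eqref{estimate} follows with the
help of \eqref{pest}.
\end{proof}

\begin{remark}
For $\gamma=1$ the estimate \eqref{estimate} fails for every $\eta$. The gradient
of any harmonic polynomial is the curl of a polynomial field $\ba$, and hence of
$P\ba$. The space $\{\bv\in\bV\mid\curl\curl\bv=\bo\}$ is therefore infinite
dimensional. A sequence $\bv_j$ in this space that is orthonormal in $\Hc$ tends
to zero in $\Ltwo$ by Theorem \ref{thm_weber}. But $(\bv_j,\bv_j,0)$ solves
\eqref{mit} with the data $(-k^2\epsilon\bv_j,-k^2\eta\bv_j,\bo,\bo)$, which tend
to zero.
\end{remark}

\section{Discreteness and existence of the eigenvalues} \label{sec_props}

As in \cite{CM}, we pass to a compact solution operator. We first need a
hypothesis that guarantees at least one value of $\eta$ which is not an
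eigenvalue.

\begin{assumption} \label{assumption}
We have $\Im\epsilon\ge0$ a.e. in $B$, and the only $\bw\in\Hc$ that satisfies
$\curl\curl\bw-k^2\epsilon\bw=\bo$ in $B$ and
$\un\times\bw=\un\times\curl\bw=\bo$ on $\partial B$ is $\bw=\bo$.
\end{assumption}

\begin{remark}
This is weaker than the hypotheses of \cite{CM}. Assumption 3.1 of that paper
requires $\bw=\bo$ to follow from the equation and $\un\times\bw=\bo$ alone. Our
second condition also holds, with no restriction on $k$, whenever the physical
scattering problem has at most one solution, because the extension of $\bw$ by
zero solves that problem with no incident field. The condition cannot be dropped:
if it fails, then $(\bw,\bo,0)$ makes every $\eta$ an eigenvalue.
\end{remark}

\begin{theorem} \label{thm_discrete}
Let $\gamma\neq1$ and let Assumption \ref{assumption} hold. Then every eigenvalue
satisfies $\Im\eta\ge0$, and the eigenvalues have no accumulation point in
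$\mathbb{C}$.
\end{theorem}

\begin{proof}
Let $(\bw,\bv,p)$ be a nonzero solution for zero data. Then $\bv\neq\bo$, for
otherwise Assumption \ref{assumption} would give $\bw=\bo$ and \eqref{mit2} would
give $\nabla p=\bo$. The imaginary part of \eqref{weak} with $x'=(\bw,\bv)$ is
\begin{equation} \label{imag}
(\Im\eta)\norm{\bv}^2=((\Im\epsilon)\bw,\bw),
\end{equation}
and so $\Im\eta\ge0$.

Fix any $z$ that is not an eigenvalue, for instance $z=-i$. For $\bg\in\Ltwo$
let $\bPsi_z\bg:=\bv$, where $(\bw,\bv,p)$ solves \eqref{mit} with $\eta=z$ and
data $(\bo,\bg,\bo,\bo)$. By Theorem \ref{thm_fredholm}, $\bPsi_z$ is bounded
from $\Ltwo$ to $\bV$, and by Theorem \ref{thm_weber} it is compact on $\Ltwo$.
A triple solves the homogeneous problem for $\eta$ exactly when it solves this
source problem with $\bg=k^2(\eta-z)\bv$. Since nonzero solutions of the
homogeneous problem have $\bv\neq\bo$, the eigenvalues are precisely the numbers
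\begin{equation} \label{spectral}
\eta=z+\frac{1}{k^2\lambda}, \qquad
\lambda \text{ a nonzero eigenvalue of } \bPsi_z.
\end{equation}
The eigenvalues of a compact operator are bounded and can accumulate only at
zero, which completes the proof.
\end{proof}

For existence, Cogar and Monk show that their solution operator is injective,
and this uses the restriction on $k$. It is enough to observe that the range is
infinite dimensional.

\begin{theorem} \label{thm_exist}
Let $\gamma\neq1$, let Assumption \ref{assumption} hold, and let $\epsilon$ be
real-valued. Then the eigenvalues are real, and there are infinitely many of
them.
\end{theorem}

\begin{proof}
The eigenvalues are real by \eqref{imag}. By Theorem \ref{thm_discrete} we can
take $z$ real, and then the form $a_z$ is Hermitian. If
$x_j=(\bw_j,\bv_j)\in\bX$ solves the source problem for $\bg_j$, $j=1,2$, then
\eqref{weak} gives
\begin{equation*}
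(\bg_1,\bPsi_z\bg_2)=-a_z(x_1,x_2)=-\overline{a_z(x_2,x_1)}=(\bPsi_z\bg_1,\bg_2).
\end{equation*}
Thus $\bPsi_z$ is self-adjoint. Its range contains every divergence-free
$\bpsi\in C_0^\infty(B)^3$, because $(\bo,\bpsi,0)$ solves the source problem
with $\bg=\gamma^{-1}\curl\curl\bpsi-k^2z\bpsi$. A compact self-adjoint operator
of infinite rank has infinitely many distinct nonzero eigenvalues, and we
conclude by \eqref{spectral}.
\end{proof}

\section{Conclusion} \label{sec_conclusion}

After the substitution \eqref{subst}, the modified interior transmission problem
is a compact perturbation of two multiples of the identity and one scalar
Dirichlet problem. This gives the Fredholm theorem of \cite{CM} for every wave
number and every real $\gamma\notin\{0,1\}$, with a permittivity that is merely
bounded and has uniformly positive real part. The discreteness and existence
theorems follow under weaker hypotheses than before. We have not revisited the
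auxiliary scattering problem or the linear sampling method. The analysis of the
latter in \cite[Section 5]{CM} uses the Fredholm theorem only through its
statement, so Theorem \ref{thm_fredholm} can be inserted there directly.

The cancellation in \eqref{identity} relies on $\gamma$ being constant, as it is
in \cite{CM}, and the argument does not carry over as it stands to a variable
permeability. We have also left aside the existence of eigenvalues for absorbing
media, where $\bPsi_z$ is compact but need not be self-adjoint.

\begin{thebibliography}{99}

\bibitem{BCH} A.-S. Bonnet-Ben Dhia, L. Chesnel, and H. Haddar, \emph{On the use
of $T$-coercivity to study the interior transmission eigenvalue problem}, C. R.
Math. Acad. Sci. Paris, 349 (2011), pp. 647--651.

\bibitem{BCS} A. Buffa, M. Costabel, and D. Sheen, \emph{On traces for
$\mathbf{H}(\mathbf{curl},\Omega)$ in Lipschitz domains}, J. Math. Anal. Appl.,
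276 (2002), pp. 845--867.

\bibitem{CCH} F. Cakoni, D. Colton, and H. Haddar, \emph{Inverse Scattering
Theory and Transmission Eigenvalues}, SIAM, Philadelphia, 2016.

\bibitem{CCMM} F. Cakoni, D. Colton, S. Meng, and P. Monk, \emph{Stekloff
eigenvalues in inverse scattering}, SIAM J. Appl. Math., 76 (2016),
pp. 1737--1763.

\bibitem{CK} F. Cakoni and A. Kirsch, \emph{On the interior transmission
eigenvalue problem}, Int. J. Comput. Sci. Math., 3 (2010), pp. 142--167.

\bibitem{CN} F. Cakoni and H.-M. Nguyen, \emph{On the discreteness of
transmission eigenvalues for the Maxwell equations}, arXiv:2004.14670, 2020.

\bibitem{CLM} J. Cama\~no, C. Lackner, and P. Monk, \emph{Electromagnetic
Stekloff eigenvalues in inverse scattering}, SIAM J. Math. Anal., 49 (2017),
pp. 4376--4401.

\bibitem{Chesnel} L. Chesnel, \emph{Interior transmission eigenvalue problem for
Maxwell's equations: the $T$-coercivity as an alternative approach}, Inverse
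Problems, 28 (2012), 065005.

\bibitem{CoCMM} S. Cogar, D. Colton, S. Meng, and P. Monk, \emph{Modified
transmission eigenvalues in inverse scattering theory}, Inverse Problems, 33
(2017), 125002.

\bibitem{CM} S. Cogar and P. Monk, \emph{Modified electromagnetic transmission
eigenvalues in inverse scattering theory}, SIAM J. Math. Anal., 52 (2020),
pp. 6412--6441. Statement numbers refer to arXiv:2005.14277.

\bibitem{Costabel} M. Costabel, \emph{A remark on the regularity of solutions of
Maxwell's equations on Lipschitz domains}, Math. Methods Appl. Sci., 12 (1990),
pp. 365--368.

\bibitem{FEM} \emph{Error analysis of a conforming finite element method for the
modified electromagnetic transmission eigenvalue problem}, journal article, April
2026; abstract at \url{https://digitalcommons.mtu.edu/michigantech-p2/2453}.

\bibitem{Han} J. Han, \emph{A finite element method for Maxwell's transmission
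eigenvalue problem in anisotropic media}, arXiv:2503.10165, 2025.

\bibitem{Monk} P. Monk, \emph{Finite Element Methods for Maxwell's Equations},
Oxford University Press, Oxford, 2003.

\bibitem{Picard} R. Picard, \emph{An elementary proof for a compact imbedding
result in generalized electromagnetic theory}, Math. Z., 187 (1984),
pp. 151--164.

\bibitem{Weber} C. Weber, \emph{A local compactness theorem for Maxwell's
equations}, Math. Methods Appl. Sci., 2 (1980), pp. 12--25.

\end{thebibliography}

\end{document}
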